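\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}

\begin{document}

\title{Computing geometric Lorenz attractors\\ without computing the return map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Geometric Lorenz flows are the standard models of the strange attractor that Lorenz observed in 1963. Gra\c{c}a, Rojas and Zhong proved that when such a flow is computable, so are its attractor and its physical measure.

We give a short proof of their theorem in which only the flow itself is ever evaluated. A min--max formula gives the distance to the attractor, and time averages with an explicit stopping rule give the measure.
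\end{abstract}

\section{Introduction}

While integrating the equations
\begin{equation}\label{lorenz}
x'=10(y-x),\qquad y'=28x-y-xz,\qquad z'=xy-\tfrac83 z,
\end{equation}
Lorenz \cite{Lor63} saw nearby solutions separate quickly and yet trace out the same set. Afraimovich, Bykov and Shil'nikov \cite{ABS77} and Guckenheimer and Williams \cite{GW79} explained this picture by means of a class of flows now called geometric Lorenz flows, and Tucker \cite{Tuc02} confirmed that the explanation applies to \eqref{lorenz}. Each of these flows has a strange attractor. The attractor carries a unique physical measure, which gives the statistics of typical orbits.

A long simulation approximates both objects, but it does not say when a prescribed accuracy has been reached. In general no algorithm can say so: there are computable quadratic maps whose physical measure describes almost every orbit and is not computable \cite{RY25}. Gra\c{c}a, Rojas and Zhong \cite{GRZ18} showed that geometric Lorenz flows are better behaved. The purpose of this note is to give a simpler proof of their result.

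\medskip
\noindent\textbf{Main Theorem.} \emph{Let $\phi$ be a computable geometric Lorenz flow. Then the attractor of $\phi$ is a computable compact subset of $\R^3$, and the physical measure on the attractor is computable.}
\medskip

In \cite{GRZ18} the flow is assumed computable together with its first two derivatives. We only need it to be computable as a continuous function.

The proof in \cite{GRZ18}, the only one we know of, makes each stage of the classical construction effective. It computes the return time and the return map of a cross section, and uses a computable stable manifold theorem to locate the separatrices of the origin. It then computes the planar attractor through the iterates of the discontinuous return map. For the measure, it invokes a computability theorem for expanding interval maps \cite{GHR12}, lifts the result to the section using an exponential rate of convergence, computes the mean return time, and suspends.

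We compute none of these intermediate objects. The section is foliated by contracted leaves, and we always take the worst case over a whole leaf. This makes it unnecessary to know where on a leaf the attractor lies, or how the measure is distributed along it. The proof then reduces to one formula (Proposition~\ref{minmax}) and one error bound (Claim~\ref{bound}). From computable analysis we need only that minima, maxima and integrals are computable. From dynamics we need only the classical description of the attractor and its measure, recalled as (L1)--(L3) and (P1)--(P3) below.

Several ingredients have earlier sources. The use of the surjectivity of the quotient map together with the contraction of leaves comes from \cite{GRZ18}, as does the use of the bounded density together with the logarithmic return time. Enumerating the complement of an attractor from a trapping region is standard; see \cite[Theorem 1(iv)]{RS23}. The idea that a bound on the density suffices to compute an invariant measure is due to Galatolo, Hoyrup and Rojas \cite{GHR11}. Stopping an ergodic average once its norm is seen to be small is the method of \cite{AGT10,GHR10}. In those papers the invariant measure is given, whereas here it is the unknown.

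\section{Preliminaries}

\subsection{Computable analysis}

We use the standard notions of \cite{Wei00}, as in \cite{GRZ18}. A \emph{rational box} is a product of compact intervals with rational endpoints.

\begin{itemize}
\item[(1)] A \emph{name} of a continuous function on $\R^n$ provides, for each rational box and each $k$, a rational polynomial within $2^{-k}$ of the function on that box. The function is computable if it has a computable name. A flow is computable if $(t,p)\mapsto\phi_t(p)$ is. This holds, for example, when it is generated by a computable $C^1$ vector field \cite{GZB09}.

\item[(2)] A nonempty compact set $S\subset\R^3$ is computable if one can enumerate (i) rational open balls whose union is $\R^3\setminus S$, and (ii) all rational open balls that meet $S$. Task (ii) is equivalent to computing a sequence dense in $S$ \cite[Section 5.1]{Wei00}.

\item[(3)] A compactly supported probability measure $\mu$ on $\R^3$ is computable if $\int\psi\,d\mu$ can be computed to any precision from a name of the continuous function $\psi$. Since names consist of polynomials, it does not matter whether $\psi$ is given on $\R^3$ or only on a compact set carrying $\mu$.
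\end{itemize}

Composition is a computable operation on continuous functions. So is taking the minimum, the maximum or the integral over a rational box in some of the variables. From a name of $u$ one can enumerate rational balls whose union is $\{u>0\}$, and a true strict inequality between computable numbers can be verified in finite time. These facts are in \cite[Chapters 4--6]{Wei00}, and we use them without further comment.

\subsection{Geometric Lorenz models}

We consider the model of \cite[Section 5.7]{GH83}, normalized as in \cite{GRZ18}, and list only the properties we need. The flow $\phi$ on $\R^3$ has a saddle at the origin and a cross section
\[
V=I\times[-27,27],\qquad I=[-r,r],
\]
in the plane $z=27$. The segments $\gamma_x=\{x\}\times[-27,27]$ of $V$ are called \emph{leaves}. Orbits starting on $D=\gamma_0$ converge to the origin. Every other point $p\in V$ returns to $V$ at the point $F(p)=\phi_{\tau(p)}(p)$, and the return time $\tau$ is continuous and bounded away from zero on $V\setminus D$. Moreover:

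\begin{itemize}
\item[(L1)] $F(x,y)=(f(x),g(x,y))$, where $f$ is odd, $f'>\sqrt2$ on $I\setminus\{0\}$, $f(0^+)=-r$ and $0<f(r)<r$.

\item[(L2)] $|\partial g/\partial y|\le c$ for a constant $0<c<1$. Thus, if $F^n$ is defined at one point of a leaf, it is defined on the whole leaf and maps it to a piece of a leaf of length at most $54c^n$.

\item[(L3)] Let $V_n$ be the image of the partially defined map $F^n$, so that $V_{n+1}\subset V_n$. The geometric Lorenz attractor is
\[
\A=\{0\}\cup\bigcup_{t\in\R}\phi_t(A),\qquad\text{where } A=\bigcap_{n\ge0}\overline{V_n}.
\]
It is an attractor in the usual sense: it is compact, and $\A=\bigcap_{t\ge0}\phi_t(U)$ for some open set $U\supset\A$ \cite{GW79,GH83,AP10}.
\end{itemize}

We do not assume that $r$ is computable. Instead we fix a rational $b<r$ so close to $r$ that $f(b)>0$ and $f(r)<b$, and put
\[
J=[-b,b],\qquad W=\bigcup_{x\in J}\gamma_x .
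\]
For $b<x\le r$ we have $0<f(x)<b$. By symmetry,
\begin{equation}\label{two}
F(V\setminus W)\subset W .
\end{equation}
We also fix a finite union $K$ of rational boxes with $\A\subset K\subset U$, which exists by compactness. Both $b$ and $K$ are finite objects, so they can be written into a program.

\section{Computability of the attractor}

\begin{theorem}\label{attractor}
The attractor $\A$ of a computable geometric Lorenz flow is computable.
\end{theorem}

\begin{proof}
Since $\A$ is invariant and $\A\subset K\subset U$, we have $\A=\bigcap_{t\ge0}\phi_t(K)$. As $K$ is compact, rational values of $t$ suffice in this intersection. Hence $\R^3\setminus\A$ is the union, over rational $t\ge0$, of the sets
\[
\Big\{w:\ \min_{p\in K}|\phi_t(p)-w|>0\Big\},
\]
and we can enumerate rational balls that exhaust it.

Next, for $w\in\R^3$ and an integer $T\ge1$, put
\[
d_T(w)=\min_{x\in J}\ \max_{p\in\gamma_x}\ \min_{0\le t\le T}\ |\phi_t(p)-w| .
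\]
This number is computable from $T$ and $w$. By Proposition~\ref{minmax} below, the open ball with center $w$ and radius $\delta$ meets $\A$ if and only if $d_T(w)<\delta$ for some $T$. So we can also enumerate the rational balls that meet $\A$.
\end{proof}

\begin{proposition}\label{minmax}
For every $w\in\R^3$, $\ \dist(w,\A)=\inf_T d_T(w)$.
\end{proposition}

\begin{proof}
The map $f$ sends $(0,r)$ onto $(-r,f(r))$ and $(-r,0)$ onto $(-f(r),r)$, and these two images cover $(-r,r)$. So each $x\in J$ has preimages of every order, that is, $\gamma_x$ meets every $V_n$. By compactness, $\gamma_x$ contains a point of $A$. The orbit of this point lies in $\A$, and therefore $d_T(w)\ge\dist(w,\A)$ for all $T$.

Conversely, let $\delta>\dist(w,\A)$. The orbits through $A$ are dense in $\A$, because the orbit of a point of $A\cap\gamma_0$ converges to the origin. Hence there are $p\in A$, $t_0\in\R$ and $\varepsilon>0$ such that
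\[
|\phi_{t_0}(p')-w|<\delta\qquad\text{whenever } |p'-p|<2\varepsilon .
\]
Take $n$ with $54c^n<\varepsilon$ and $n\inf\tau>|t_0|$. Since $p\in\overline{V_{n+1}}$, there is $q\in V$ with $|F^{n+1}(q)-p|<\varepsilon$. By \eqref{two}, one of $q$ and $F(q)$ lies on a leaf $\gamma_x$ with $x\in J$. For $k=n+1$ or $k=n$ respectively, the segment $F^k(\gamma_x)$ contains $F^{n+1}(q)$ and has length less than $\varepsilon$. All of $\phi_{t_0}(F^k(\gamma_x))$ is therefore within $\delta$ of $w$. The orbits from $\gamma_x$ reach this set at the times $t_0+\sum_{j<k}\tau\circ F^j$, which are positive and bounded on $\gamma_x$. Thus $d_T(w)\le\delta$ for large $T$.
\end{proof}

\section{Time averages compute the physical measure}

For a continuous function $\psi$ and $T>0$, write
\[
\psi_T(p)=\frac1T\int_0^T\psi(\phi_t(p))\,dt .
\]
An invariant probability measure $\mu$ is \emph{physical} if there is a set of positive volume on which $\psi_T\to\int\psi\,d\mu$ for every continuous $\psi$. The attractor $\A$ carries exactly one such measure \cite{APPV09}. Its classical construction (see \cite{Via97,AP10}, or the summary in \cite[Sections 2 and 3]{GP10}) gives the following facts, none of which involves computability.

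\begin{itemize}
\item[(P1)] $F$ has an ergodic invariant probability measure $\nu$ whose projection to $I$ has a density that is bounded, say by $H$, and positive almost everywhere.\footnote{To see the positivity, note that the density, having (generalized) bounded variation, is positive on some interval. By invariance it is positive almost everywhere on each image of that interval under $f$. Since $f'>\sqrt2$, these images cover $(-r,r)$ \cite{Wil79}, \cite[Section 5.7]{GH83}.}

\item[(P2)] $\tau(x,y)\le L\,(1+|\log|x||)$ for some constant $L$. By (P1), the right side belongs to $L^2(\nu)$.

\item[(P3)] With $\bar\tau=\int\tau\,d\nu$, the physical measure $\mu$ satisfies, for every continuous $u$,
\[
\int u\,d\mu=\frac1{\bar\tau}\int_V\hat u\,d\nu,\qquad\text{where }\ \hat u(p)=\int_0^{\tau(p)}u(\phi_t(p))\,dt .
\]
\end{itemize}

\begin{theorem}\label{measure}
The physical measure $\mu$ of a computable geometric Lorenz flow is computable.
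\end{theorem}

\begin{proof}
Given a name of $\psi$ and a rational $\varepsilon>0$, we must find $m=\int\psi\,d\mu$ to within $\varepsilon$. We may assume that $0\le\psi\le1$ on $\R^3$. Indeed, a computable affine change of the values of $\psi$ achieves this on $K\supset\A$, and truncating afterwards does not alter the integral.

For $a\in\R$ and an integer $T\ge1$, put
\[
E(a,T)=\Big(\int_J\ \max_{p\in\gamma_x}|\psi_T(p)-a|^2\,dx\Big)^{1/2}+\frac1T .
\]
This number is computable from $\psi$, $a$ and $T$. Let $C$ be the integer of Claim~\ref{bound} below, which depends only on the flow. The algorithm is:
\begin{quote}
Search for a rational $a$ and an integer $T$ with $C\,E(a,T)<\varepsilon$, and output $a$.
\end{quote}
By Claim~\ref{bound}, any output is within $\varepsilon$ of $m$. By Claim~\ref{halts} and the inequality $E(a,T)\le E(m,T)+\sqrt{2b}\,|a-m|$, the search succeeds.
\end{proof}

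\begin{claim}\label{bound}
There is an integer $C$, independent of $\psi$, $a$ and $T$, such that $|m-a|\le C\,E(a,T)$.
\end{claim}

\begin{proof}
Let $u=|\psi_T-a|$ and $e(x)=\max_{\gamma_x}u$. Let $s=\tau+\tau\circ F$ be the second return time, which lies in $L^2(\nu)$. The invariance of $\mu$ gives $\int\psi_T\,d\mu=m$, so $|m-a|\le\int u\,d\mu$. By \eqref{two} we have $F^{-1}(V\setminus W)\subset W$, so the invariance of $\nu$ gives $\int_{V\setminus W}\hat u\,d\nu\le\int_W\hat u\circ F\,d\nu$. Hence, by (P3),
\[
\bar\tau\,|m-a|\le\int_W(\hat u+\hat u\circ F)\,d\nu=\int_W\int_0^{s(p)}u(\phi_t(p))\,dt\,d\nu(p).
\]
Since $0\le\psi\le1$, we have $|\psi_T\circ\phi_t-\psi_T|\le t/T$ for $t\ge0$. Thus $u(\phi_t(p))\le e(x)+t/T$ for $p\in\gamma_x$, and the inner integral is at most $s(p)e(x)+s(p)^2/T$. The Cauchy--Schwarz inequality and (P1) now yield
\[
\bar\tau\,|m-a|\le\|s\|_{L^2(\nu)}\Big(H\int_Je(x)^2\,dx\Big)^{1/2}+\frac{\|s\|_{L^2(\nu)}^2}{T}.\qedhere
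\]
\end{proof}

The remaining claim is qualitative. Its proof is the usual argument that $\mu$ is physical (compare \cite{Via97,APPV09}), which we include because we need the convergence to be uniform along leaves.

\begin{claim}\label{halts}
$E(m,T)\to0$ as $T\to\infty$.
\end{claim}

\begin{proof}
By bounded convergence, it suffices to show that $\psi_T\to m$ uniformly on $\gamma_x$ for Lebesgue almost every $x$. Since the density in (P1) is positive, it is enough to prove this on the leaf through $\nu$-almost every point.

Let $h=\hat\psi$. It is continuous on $V\setminus D$ and satisfies $0\le h\le\tau$ and $\int h\,d\nu=\bar\tau m$. Let $\omega_k(p)$ be the maximum of $|h(q)-h(p)|$ over the points $q$ of the leaf through $p$ with $|q-p|\le54c^k$. By (P2) and dominated convergence, $\int\omega_k\,d\nu\to0$. Write $S_Nv=\sum_{j<N}v\circ F^j$. By (L2), for $q$ on the leaf through $p$,
\[
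|S_Nh(q)-S_Nh(p)|\le S_k\omega_0(p)+S_N\omega_k(p).
\]
Divide by $N$, apply Birkhoff's ergodic theorem to $h$ and to each $\omega_k$, and then let $k\to\infty$. It follows that $S_Nh/N\to\bar\tau m$ uniformly on the leaf through $\nu$-almost every $p$. The case $\psi=1$ gives $S_N\tau/N\to\bar\tau$ in the same sense.

Finally, $S_Nh$ is the integral of $\psi$ along the orbit up to time $S_N\tau$, so
\[
|T\psi_T-S_Nh|\le|T-S_N\tau| .
\]
Take $N=\lfloor T/\bar\tau\rfloor$. Uniformly on each leaf where both limits hold, the right side is $o(T)$ and $S_Nh=Tm+o(T)$. Hence $\psi_T\to m$ uniformly on that leaf.
\end{proof}

Theorems~\ref{attractor} and~\ref{measure} together are the Main Theorem. The two algorithms are the same for all geometric Lorenz flows, computable or not, once they receive a name of $\phi$ and the finite data $b$, $K$ and $C$. We do not extract these data from $\phi$, and the Main Theorem does not require it. The results in the body of \cite{GRZ18} are phrased as computability from a $C^2$ name of $\phi$, but the proofs there also take constants of the model as given: the contraction rate, the bound on the density, and the constant in the return time estimate.

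\end{document}
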